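\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}
\usepackage{amsmath}

\title[Images of weak Fano manifolds]{Images of weak Fano manifolds and the vanishing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
Fujino and Gongyo proved that the image of a complex weak Fano manifold under a smooth morphism is weak Fano. We give a short proof by pulling the morphism back to curves and applying the Kawamata--Viehweg vanishing theorem. No canonical bundle formula, positivity theorem for direct images, or base point free theorem is used. The method also covers ample and nef anti-canonical divisors.
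\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Consider two smooth complex projective varieties $X$ and $Y$ and a smooth morphism $f:X\to Y$, whose fibers may be disconnected. Our aim is a simple proof of the following theorem of Fujino and Gongyo \cite[Theorem 1.1]{fg}.

\begin{thm}[{cf.~Theorem \ref{weak}}]\label{thm1}
If $-K_X$ is nef and big, then $-K_Y$ is nef and big.
\end{thm}

The proof rests on the fact that $H^1(C,\omega_C)\ne 0$ for a smooth projective curve $C$. If $K_Y$ had positive degree on a curve $C\to Y$, then the vanishing theorem on $X\times_YC$ would force this group to be zero. So $-K_Y$ is nef. The same argument with a small boundary shows that $-K_Y-\varepsilon H$ has non-negative degree on general complete intersection curves, where $H$ is ample and $\varepsilon>0$ does not depend on the curve. These two facts give $(-K_Y)^n\geq \varepsilon^nH^n>0$, where $n=\dim Y$.

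The theorem of Koll\'ar, Miyaoka, and Mori \cite[Corollary 2.9]{kmm} comes out of the same argument.

\begin{thm}[{cf.~Theorem \ref{fano}}]\label{thm2}
If $-K_X$ is ample, then $-K_Y$ is ample.
\end{thm}

A variant, which needs only Kodaira's vanishing theorem, gives the next known result (see \cite{miyaoka}, \cite[Corollary 3.15 (a)]{debarre}, and \cite{fg2}). It contains \cite[Theorem 1.4]{fg}. We do not use it for Theorems \ref{thm1} and \ref{thm2}.

\begin{thm}[{cf.~Theorem \ref{nef}}]\label{thm3}
If $-K_X$ is nef, then $-K_Y$ is nef.
\end{thm}

In \cite{fg}, Theorem \ref{thm1} is deduced from Kawamata's positivity theorem and, in a second proof, from reduction modulo $p$. Later treatments of the theorem, or of one of its two halves, use weak positivity \cite{fg2, chang} or the Ohsawa--Takegoshi extension theorem \cite{deng}. See \ref{compare} for a comparison.

Several of our ideas are old. The strategy of pulling $f$ back to a curve, and showing that the relative anti-canonical divisor cannot be too positive there, is due to Koll\'ar, Miyaoka, and Mori \cite[Corollaries 2.8 and 2.9]{kmm}. It is known that $-(K_{Z/C}+\Delta)$ is never nef and big for a klt pair $(Z,\Delta)$ fibered over a curve $C$: see Peternell--Serrano \cite[Proposition 4.1]{pes} for the smooth case without boundary, and Araujo--Druel \cite[Theorem 5.1]{ad} in general. We reprove what we need of it, and we claim neither this statement nor its derivation from a vanishing theorem as new. For the positivity of $-K_Y$ on general curves, compare \cite[Corollary 3.14]{debarre}. The point of this paper is that the statement over curves already yields all of Theorem \ref{thm1}, including bigness.

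The paper is arranged as follows. Section \ref{sec2} lists the textbook results that we use. Section \ref{sec3} contains the proofs of Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec4} compares them with earlier proofs. Theorem \ref{thm3} is proved in an appendix, Section \ref{sec-app}.

The ground field is $\mathbb C$ throughout.

\section{Preliminaries}\label{sec2}

Our terminology follows \cite{km} and \cite{laz}.

\begin{notation}
Let $f:X\to Y$ be a smooth morphism of smooth projective varieties. It is open and closed, hence surjective. We put $n=\dim Y$ and $d=\dim X-n$. We assume $n\geq 1$, since our theorems are trivial otherwise. For a finite morphism $\pi:C\to Y$ from a smooth projective curve, we write the base change as
$$
\begin{CD}
Z=X\times_YC @>{p}>> X\\
@V{g}VV @VV{f}V\\
C @>>{\pi}> Y.
\end{CD}
$$
The morphism $g$ is smooth. Hence $Z$ is a disjoint union of smooth projective varieties of dimension $d+1$, each of which maps onto $C$. Since $\Omega_{Z/C}\simeq p^*\Omega_{X/Y}$, we have
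\begin{equation}\label{bc}
g^*K_C-K_Z\sim p^*(f^*K_Y-K_X).
\end{equation}
Numerical equivalence is denoted by $\equiv$.
\end{notation}

Our main tool is the following theorem. It is the case of \cite[Theorem 9.4.8]{laz} in which the multiplier ideal is trivial.

\begin{thm}[Kawamata--Viehweg vanishing theorem]\label{kv}
Let $V$ be a smooth projective variety and $\Delta$ an effective $\mathbb Q$-divisor such that $(V,\Delta)$ is klt. Let $B$ be a Cartier divisor such that $B-(K_V+\Delta)$ is nef and big. Then $H^i(V,\mathcal O_V(B))=0$ for $i>0$.
\end{thm}

\begin{say}[Standard facts]\label{facts}
Let $V$ be a smooth projective variety.
\begin{itemize}
\item[(a)] (Kodaira's lemma.) If $L$ is a big $\mathbb Q$-divisor and $B$ is any divisor, then $mL\sim B+E$ for some positive integer $m$ and some effective divisor $E$. The sum of an ample divisor and an effective divisor is big. See \cite[2.2.6 and 2.2.7]{laz}.
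\item[(b)] If $L$ is a nef $\mathbb Q$-divisor, then $L^{\dim V}\geq 0$, with strict inequality if and only if $L$ is big. The sum of a nef class and an ample class is ample, so nef classes are limits of ample rational classes. See \cite[1.4.9, 1.4.10, and 2.2.16]{laz}.
\item[(c)] If $E$ is an effective divisor, then $(V,\varepsilon E)$ is klt for $0<\varepsilon\ll 1$. If $(V,\Delta)$ is klt and $S$ is a general member of a free linear system, then $S$ is smooth, no component of $S$ lies in $\Supp\Delta$, and $(S,\Delta|_S)$ is klt. Both statements are read off from a log resolution, the second by Bertini's theorem. See \cite[Corollary 2.35 and Lemma 5.17]{km}.
\end{itemize}
\end{say}

We will play Theorem \ref{kv} against the following elementary observation.

\begin{lem}\label{nonzero}
Let $g:Z\to C$ be a surjective morphism from a smooth projective variety to a smooth projective curve. Then $H^1(Z,g^*\omega_C)\ne 0$. More generally, $H^1(Z,\mathcal P\otimes g^*\omega_C)\ne 0$ for every line bundle $\mathcal P$ on $Z$ with $\Hom(g_*\mathcal P,\mathcal O_C)\neq 0$.
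\end{lem}

\begin{proof}
The Leray spectral sequence embeds $H^1(C,g_*\mathcal P\otimes\omega_C)$ in $H^1(Z,\mathcal P\otimes g^*\omega_C)$. The former group is Serre dual to $\Hom(g_*\mathcal P,\mathcal O_C)$. This proves the second assertion. For the first, take $\mathcal P=\mathcal O_Z$. The trace map of the locally free $\mathcal O_C$-algebra $g_*\mathcal O_Z$ sends $1$ to the rank, so it is non-zero.
\end{proof}

\section{Fano and weak Fano manifolds}\label{sec3}

We keep the notation of Section \ref{sec2}. Both nefness and bigness will come from the next lemma.

\begin{lem}\label{key}
Let $\Delta$ be an effective $\mathbb Q$-divisor on $X$ and $D$ a $\mathbb Q$-divisor on $Y$ such that
$$L=-(K_X+\Delta+f^*D)$$
is nef and big. Let $\pi:C\to Y$ be a finite morphism from a smooth projective curve. Assume that $p$ maps no component of $Z$ into $\Supp\Delta$ and that $(Z,p^*\Delta)$ is klt. Then
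$$\deg\pi^*(K_Y+D)\leq 0.$$
In particular, if $\Delta=0$, then $-(K_Y+D)$ is nef.
\end{lem}

\begin{proof}
We first check that $L^d\cdot F>0$ for every fiber $F$ of $f$. By flatness, this number does not depend on $F$. Write $mL\sim A+E$ with $A$ ample and $E$ effective. A general fiber $F$ has no component in $\Supp E$. So $L$ is nef and big on each component of $F$, and $L^d\cdot F>0$.

Suppose that $a=\deg\pi^*(K_Y+D)>0$. Let $F$ be a fiber of $g$, which $p$ identifies with a fiber of $f$. By \eqref{bc},
$$
M:=g^*K_C-(K_Z+p^*\Delta)\equiv p^*L+aF.
$$
Thus $M$ is nef, and
$$
M^{d+1}=(p^*L)^{d+1}+(d+1)\,a\,(L^d\cdot F)>0.
$$
So $M$ is nef and big on some component $Z_0$ of $Z$. Theorem \ref{kv} gives $H^1(Z_0,g^*\omega_C)=0$, which contradicts Lemma \ref{nonzero}.

If $\Delta=0$, then the assumptions hold for the normalization of every integral curve on $Y$, because $Z$ is smooth. This gives the last assertion.
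\end{proof}

\begin{thm}[{Weak Fano manifolds, cf.~\cite[Theorem 1.1]{fg}}]\label{weak}
Let $f:X\to Y$ be a smooth morphism of smooth projective varieties. If $-K_X$ is nef and big, then $-K_Y$ is nef and big.
\end{thm}

\begin{proof}
Lemma \ref{key} with $\Delta=0$ and $D=0$ shows that $-K_Y$ is nef.

Fix an ample divisor $H$ on $Y$. By Kodaira's lemma, $-mK_X\sim f^*H+E$ with $m>0$ and $E$ effective. Fix a rational number $0<\varepsilon<1/m$ such that $(X,\varepsilon E)$ is klt. Then
$$
-(K_X+\varepsilon E+\varepsilon f^*H)\sim_{\mathbb Q}(1-m\varepsilon)(-K_X)
$$
is nef and big.

Let $H_1,\dots,H_{n-1}$ be any very ample divisors on $Y$. Let $C$ be the smooth curve cut out by general members of $|H_1|,\dots,|H_{n-1}|$, with $C=Y$ if $n=1$. Then $Z=f^{-1}(C)$ is cut out by general members of the free linear systems $f^*|H_j|$. Hence $(Z,\varepsilon E|_Z)$ is defined and klt by \ref{facts} (c). Lemma \ref{key} with $\Delta=\varepsilon E$ and $D=\varepsilon H$ gives
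\begin{equation}\label{ineq}
(-K_Y)\cdot H_1\cdots H_{n-1}\geq \varepsilon\, H\cdot H_1\cdots H_{n-1}.
\end{equation}
The number $\varepsilon$ does not depend on the $H_j$. So, by homogeneity and continuity, \eqref{ineq} holds for all nef divisors $H_1,\dots,H_{n-1}$. Taking each $H_j$ to be $-K_Y$ or $H$, we obtain
$$
(-K_Y)^n\geq\varepsilon\,(-K_Y)^{n-1}\cdot H\geq\dots\geq\varepsilon^nH^n>0.
$$
Hence the nef divisor $-K_Y$ is big.
\end{proof}

The ample case needs no boundary.

\begin{thm}[{cf.~\cite[Corollary 2.9]{kmm}}]\label{fano}
Let $f:X\to Y$ be a smooth morphism of smooth projective varieties. If $-K_X$ is ample, then $-K_Y$ is ample.
\end{thm}

\begin{proof}
Take an ample $\mathbb Q$-divisor $D$ on $Y$ so small that $-(K_X+f^*D)$ is ample. By Lemma \ref{key} with $\Delta=0$, the divisor $-(K_Y+D)$ is nef. Adding $D$, we see that $-K_Y$ is ample.
\end{proof}

\section{Comments and Questions}\label{sec4}

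\begin{say}[Earlier proofs]\label{compare}
The proofs of Theorem \ref{thm1} known to us obtain its two halves as follows.
\begin{enumerate}
\item[(N)] \emph{Nefness.} In \cite[Theorems 4.1 and 4.5]{fg}, the base point free theorem makes $-K_X$ semi-ample, and Kawamata's positivity theorem is applied on a birational model of $f$. In \cite{fg2}, Kawamata's theorem is replaced by weak positivity theorems. That paper also records Boucksom's remark that Berndtsson's curvature theorem \cite{berndtsson} can be used. The method of \cite{kmm} deforms curves in positive characteristic.
\item[(B)] \emph{Bigness.} In \cite[Theorem 3.1]{fg}, a boundary $\Delta_Y$ with $-(K_Y+\Delta_Y)$ ample is constructed from a canonical bundle formula (see also \cite{prs}). The paper \cite{fg2} still relies on this result for bigness. The appendix of \cite{fg} uses the work of Schwede and Smith on globally $F$-regular varieties. Deng \cite{deng} uses $L^2$ extension, and Chang \cite{chang} uses weak positivity.
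\end{enumerate}
In Section \ref{sec3}, Lemma \ref{key} takes the place of these tools in both halves. No new tool is needed in exchange, since Theorem \ref{kv} already enters \cite{fg} through the base point free theorem. The saving in (B) comes from proving nefness first. Bigness is then the positivity of one intersection number, and no section or boundary has to be constructed on $Y$. The heavier methods do give more in other directions. For example, \cite[Theorem 3.1]{fg} applies to singular varieties and non-smooth morphisms, and we do not reprove it.
\end{say}

\begin{say}[Positive characteristic]
Our argument depends on characteristic zero, above all through Theorem \ref{kv}. The analogue of Theorem \ref{thm1} in positive characteristic was proved by Ejiri \cite{ejiri}, using the trace of the relative Frobenius morphism.
\end{say}

\begin{say}[Semi-ampleness]
Birkar and Chen \cite{bc} proved that semi-ampleness passes from $-K_X$ to $-K_Y$, as predicted in \cite[Conjecture 1.3]{fg}. They use the canonical bundle formula and the minimal model program. Can their theorem also be deduced directly from vanishing theorems? Our argument controls only intersection numbers, so it does not answer this question.
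\end{say}

\section{Appendix}\label{sec-app}

Here we prove Theorem \ref{thm3}, which is the case $D=0$ of the theorem below. The case where $D$ is ample implies \cite[Theorem 4.8]{fg}. Since $-K_X$ need not be big on the fibers, we add an ample divisor and work close to its nef threshold. The device of improving an optimal constant is familiar from Viehweg's work on weak positivity and from \cite{pos}.

\begin{thm}[{cf.~\cite[Theorem 1.1]{fg2}}]\label{nef}
Let $f:X\to Y$ be a smooth morphism of smooth projective varieties and $D$ a $\mathbb Q$-divisor on $Y$. If $N=-(K_X+f^*D)$ is nef, then $-(K_Y+D)$ is nef.
\end{thm}

\begin{proof}
Put $G=K_Y+D$, and suppose that $G\cdot C_0>0$ for an integral curve $C_0\subset Y$. Put $W=f^{-1}(C_0)$, and note that $f^*G$ is nef on $W$. Fix a very ample divisor $A$ on $X$ and set
$$
\tau=\inf_{\Gamma}\frac{A\cdot\Gamma}{f^*G\cdot\Gamma}\geq 0,
$$
where $\Gamma$ runs over the non-empty set of integral curves on $W$ that dominate $C_0$. Every other curve on $W$ lies in a fiber of $f$, so $A-\tau f^*G$ is nef on $W$. It follows that
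\begin{equation}\label{ample}
A-uf^*G\ \text{ is ample on $W$ for every $u<\tau$.}
\end{equation}
Indeed, this is clear for $u\leq 0$. For $0<u<\tau$, the divisor equals $(1-\frac{u}{\tau})A+\frac{u}{\tau}(A-\tau f^*G)$.

Choose $\Gamma$ such that $t=(A\cdot\Gamma)/(f^*G\cdot\Gamma)<\tau+1$. Let $\nu:C\to\Gamma\subset X$ be the normalization, put $\pi=f\circ\nu$, and form $Z$, $p$, and $g$ as in Section \ref{sec2}. The morphism $p$ is finite with image $W$, and $g$ has a section $\sigma$ with $p\circ\sigma=\nu$. Consider the divisor class
$$P=p^*A-g^*\nu^*A.$$
Since $\deg\nu^*A=t\deg\pi^*G$, formula \eqref{bc} gives
$$
P+g^*K_C-K_Z\equiv p^*\bigl(N+A-(t-1)f^*G\bigr).
$$
This class is ample by \eqref{ample}, because $N$ is nef and $t-1<\tau$. Replace $Z$ by its component containing $\sigma(C)$. Kodaira's vanishing theorem gives
$$H^1(Z,\mathcal O_Z(P)\otimes g^*\omega_C)=0.$$

On the other hand, restriction to $\sigma(C)$ defines a homomorphism $g_*p^*\mathcal O_X(A)\to\nu^*\mathcal O_X(A)$. It is non-zero, because some member of $|A|$ does not contain $\Gamma$. Tensoring with $\nu^*\mathcal O_X(-A)$, we obtain a non-zero homomorphism $g_*\mathcal O_Z(P)\to\mathcal O_C$. This contradicts Lemma \ref{nonzero}.
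\end{proof}

\end{document}
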